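\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Conj}[Thm]{Conjecture}

\newcommand\de{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\tF}{\widetilde F}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The Hopf map and configuration spaces of lens spaces]
{The Hopf map distinguishes configuration spaces of lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Longoni and Salvatore that the
configuration spaces of $L_{7,1}$ and $L_{7,2}$ have different homotopy
types. The Massey products that tell their universal coverings apart are
read off from the ratio of two quaternions, which restricts, up to homotopy,
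to a constant on some diagonals and to the Hopf map on others.
\end{abstract}

\maketitle

\section{Introduction}

Let $F_n(M)$ be the space of ordered $n$-tuples of distinct points of a
manifold $M$. The following statement, recorded by Levitt \cite{Levitt}, was
open for many years.

\begin{Conj}
Homotopy equivalent closed smooth manifolds have homotopy equivalent
configuration spaces.
\end{Conj}

It holds after looping \cite{Levitt}, after suspending often enough
\cite{AK}, and for $n$ points in an $n$-connected manifold \cite{I}.
Longoni and Salvatore \cite{LS} disproved it with the lens spaces $L_{7,1}$
and $L_{7,2}$. Their main theorem exhibits a nontrivial Massey product on the
universal covering of $F_2(L_{7,2})$, which is the complement of seven
diagonals in $S^3\times S^3$. They compute it by intersecting two 4-chains,
finding a 3-chain that bounds the intersection, and intersecting again, with
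a transversality check each time. Miller \cite{Mi} carried out this method
for general lens spaces, and Evans-Lee and Saveliev \cite{ES} combined his
results with Cheeger--Simons characters.

We replace the intersection theory by one observation. Three points of $S^3$
are never collinear, so the quaternionic ratio of two sides of their triangle
is never real. This gives a map to $S^2$ from the complement of any two
diagonals. On a third diagonal the map deforms, up to sign, either to the
constant $ixx^{-1}$ or to the Hopf map $xix^{-1}$. For $L_{7,2}$ both cases
occur, and Stokes' theorem turns the discrepancy into a nontrivial Massey
product. No bounding chain has to be found, because the area form of $S^2$
has square zero. This already gives the counterexample. The particular
product computed in \cite{LS} follows from the same two lemmas by
polarization.

The strategy of comparing Massey products on universal coverings, the
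splitting for $L_{7,1}$, and the passage from two points to $n$ points are
taken from \cite{LS}. The map from triples of points of $S^3$ to $S^2$ was
used by DeTurck et al.\ \cite{D} to express the triple linking number as a
Hopf invariant. Evaluating Massey products on the boundary of a tubular
neighborhood is a standard device in link theory \cite{P}.

After fixing notation we deal with $L_{7,1}$, and then compute the products
for $L_{7,2}$. The last section treats any number of points, unordered
configurations, and other lens spaces.

\section{Configuration spaces of lens spaces}

Identify $z=(z_1,z_2)\in\C^2$ with the quaternion $z_1+z_2j\in\HH$, so that
$S^3$ is the group of unit quaternions and
\begin{equation}\label{eq:lr}
iz=(iz_1,iz_2),\qquad zi=(iz_1,-iz_2).
\end{equation}
For $p,q$ coprime, $L_{p,q}$ is the quotient of $S^3$ by the free action of
$\Z_p$ generated by
\[
g(z_1,z_2)=(\zeta z_1,\zeta^q z_2),\qquad \zeta=e^{2\pi i/p}.
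\]
It is homotopy equivalent to $L_{p,1}$ if $q$ is a square modulo $p$
\cite[(29.6)]{C}. In particular $L_{7,2}\simeq L_{7,1}$. We take $p=7$ until
the last paragraph of the paper.

Let $\tF_n(L_{7,q})$ be the space of $n$-tuples of points of $S^3$ in
distinct orbits. It is obtained from $(S^3)^n$ by deleting finitely many
closed submanifolds of codimension 3, so it is simply connected. Hence it is
the universal covering both of $F_n(L_{7,q})$ and of the unordered
configuration space $F_n(L_{7,q})/\Sigma_n$. Forgetting the last point gives
a bundle $\tF_{n+1}\to\tF_n$, a pullback of the Fadell--Neuwirth bundle
$F_{7n+1}(S^3)\to F_{7n}(S^3)$ \cite{FN}. Its fiber is $S^3$ minus $7n$
points, which has the homotopy type of a wedge of 2-spheres.

\begin{Prop}\label{prop:split}
$\tF_n(L_{7,1})\cong S^3\times Y_n$, where $Y_n$ has no cohomology in odd
degrees.
\end{Prop}

\begin{proof}
Let $Y_n$ consist of the configurations whose first point is $1$. For $q=1$
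the map $g$ is left multiplication by $\zeta$, so it commutes with right
multiplication. Dividing all the points on the right by the first one gives
the splitting. The space $Y_1$ is a point, and $Y_{n+1}\to Y_n$ is a bundle
over a simply connected base whose fiber has no odd cohomology. The claim
follows by induction from the Serre spectral sequence.
\end{proof}

\section{Massey products}

Coefficients are real unless we say otherwise, and we omit the wedge sign
between forms. Let $\alpha,\beta,\gamma$ be closed 2-forms on a manifold $X$
whose classes $a,b,c$ satisfy $a\cup b=b\cup c=0$. The Massey product
$\langle a,b,c\rangle\subset H^5(X)$ is the set of classes
\begin{equation}\label{eq:massey}
m=[P\gamma-\alpha Q],\qquad\text{where}\quad
dP=\alpha\beta,\quad dQ=\beta\gamma
\end{equation}
(see \cite{M}). It is a coset of $a\cup H^3(X)+c\cup H^3(X)$ that depends
only on $a,b,c$, and it is called \emph{trivial} if it contains $0$. The same
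formula in singular cochains defines the integral Massey product, which maps
into the real one. Every continuous map $f$ satisfies
$f^*\langle a,b,c\rangle\subset\langle f^*a,f^*b,f^*c\rangle$, so the
existence of a nontrivial product is a homotopy invariant.

\begin{Prop}\label{prop:trivial}
Every Massey product of three classes in $H^2(\tF_n(L_{7,1}))$ is trivial.
\end{Prop}

\begin{proof}
By Proposition~\ref{prop:split} the three classes come from $Y_n$. Their
Massey product is defined there, since $H^4(Y_n)$ injects into
$H^4(S^3\times Y_n)$, and it lies in $H^5(Y_n)=0$.
\end{proof}

\section{Nontrivial Massey products for $\tF_2(L_{7,2})$}

The space $X=\tF_2(L_{7,2})$ is the complement in $S^3\times S^3$ of the
diagonals $\Delta_k=\{(x,g^kx)\}$, $k\in\Z_7$. If $B\subset S^3$ is a small
closed ball about $1$, these have disjoint tubular neighborhoods
\[
N_k=\{(x,u\cdot g^kx)\mid x\in S^3,\ u\in B\}\cong S^3\times B.
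\]
We write $\de N_k=S^3_k\times S^2_k$ and regard both factors as subspaces of
$X$. For the bundle $X\to S^3$, $(x,y)\mapsto x$, each $S^3_k$ is a section,
and the spheres $S^2_k$ surround the seven punctures of one fiber. Because
there is a section, the Serre spectral sequence collapses. With real or
integer coefficients it gives the following.
\begin{itemize}
\item Setting $a(k)=\int_{S^2_k}a$ identifies $H^2(X)$ with the functions on
$\Z_7$ of sum zero.
\item $H^3(X)$ is generated by the pullback $\iota$ of the orientation class
of the base, and $H^4(X)=0$. So all Massey products on $H^2(X)$ are defined.
\item Every $m\in H^5(X)$ equals $a\cup\iota$ for a unique $a\in H^2(X)$. We
set $m(k)=\int_{\de N_k}m=a(k)$.
\end{itemize}
Let $e_{rs}\in H^2(X)$ be the class with values $-1$ at $r$, $1$ at $s$, and
$0$ elsewhere, and put $a_k=e_{k-1,k}$. The class called $a_k$ in \cite{LS}
is dual to a 4-chain with boundary $\Delta_k-\Delta_{k-1}$. It therefore
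agrees with ours, up to a common sign that does not affect the theorem below.

The Hopf invariant of a smooth map $f\colon S^3\to S^2$ is
$\int_{S^3}\theta\,d\theta$, where $d\theta=f^*v$ and $v$ is the round area
form of total area 1. It depends only on the homotopy class of $f$, and
equals $\pm1$ for the Hopf map $\eta(x)=xix^{-1}$ (see \cite{W} or
\cite[\S17]{BT}). The formula gives the same value for $f$ and $-f$. We
orient $S^3$ so that $\eta$ has invariant $-1$. This fixes the sign of
$\iota$, which is left implicit in \cite{LS}.

The first part of the next theorem is all that the counterexample requires.
The second is the main theorem of \cite{LS} in its original form.

\begin{Thm}\label{thm:main}
With real or integer coefficients:
\begin{enumerate}
\item[(i)] $\langle a_1,a_1,a_4\rangle$ is nontrivial;
\item[(ii)] $\langle a_4,a_1,a_2+a_6\rangle$ contains $a_2\cup\iota$ and is
nontrivial.
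\end{enumerate}
\end{Thm}

\begin{proof}
For $r,s\in\Z_7$ with $s-r\in\{1,2,3\}$, let $h_{rs}$ be the indicator
function of the $s-r$ consecutive residues $r+4,\dots,s+3$.

\begin{Lem}\label{lem:hopf}
There is a smooth map $f_{rs}\colon X\to S^2$ with $[f_{rs}^*v]=\pm e_{rs}$
whose restriction to $S^3_k$ has Hopf invariant $-h_{rs}(k)$ for all
$k\ne r,s$.
\end{Lem}

\begin{proof}
Consider the quaternion
\[
\phi(x,y)=(y-g^rx)\,(g^sx-g^rx)^{-1}.
\]
It is real only if $y$ lies on the line through $g^rx$ and $g^sx$, and this
line meets $S^3$ in just those two points. So $f_{rs}=\im\phi/|\im\phi|$ is
defined on the complement of $\Delta_r\cup\Delta_s$. For $k\neq r,s$ it is
defined on all of $N_k$, so it has degree $0$ on $S^2_k$. The line is not
tangent to $S^3$, so $y\mapsto\im\phi(x,y)\in\R^3$ has a nondegenerate zero
at $g^sx$, and $f_{rs}$ has degree $\pm1$ on $S^2_s$. Hence
$[f_{rs}^*v]=\pm e_{rs}$.

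For $k\ne r,s$ we may compute the Hopf invariant on $\Delta_k$, which is
homotopic to $S^3_k$ in $N_k$. There, with $z=(g^s-g^r)x$,
\[
\phi=(\lambda z_1,\mu z_2)\,z^{-1},\qquad
\lambda=\frac{\zeta^k-\zeta^r}{\zeta^s-\zeta^r},\quad
\mu=\frac{\zeta^{2k}-\zeta^{2r}}{\zeta^{2s}-\zeta^{2r}}.
\]
Such an expression is nonreal whenever $z\ne0$ and
$\lambda,\mu\in\C\setminus\R$. So we may deform $g^s-g^r$ to the identity in
$GL_2(\C)$, and move each of $\lambda,\mu$ to $\pm i$ within its half plane.
By \eqref{eq:lr} we arrive at the constant $\pm ixx^{-1}$ if the two half
planes agree, and at $\pm xix^{-1}=\pm\eta$ if they differ.

The sign of $\im\lambda$ is the orientation of the triangle
$\zeta^r,\zeta^s,\zeta^k$, and likewise for $\mu$. So the half planes differ
exactly when doubling reverses the cyclic order of $r,s,k$ in $\Z_7$.
Translate so that $r=0$, $1\le s\le3$ and $1\le k\le6$. The order is then
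reversed exactly when $k\ge4$ and $2k-7<2s$, that is, when $4\le k\le s+3$.
\end{proof}

Given closed 2-forms $\alpha,\beta$ on $X$ and a primitive $P$ of
$\alpha\beta$, define a function on $\Z_7$ by
\[
I_{\alpha,\beta,P}(k)=\int_{S^3_k}(P-\theta\beta),\qquad
\text{where } d\theta=\alpha \text{ on } S^3_k .
\]
Two choices of $\theta$ differ by an exact form, so they give the same value.
If $\omega=\pm f_{rs}^*v$, then $\omega^2=0$, and Lemma~\ref{lem:hopf} says
that
\begin{equation}\label{eq:square}
I_{\omega,\omega,0}(k)=h_{rs}(k)\qquad\text{for } k\ne r,s.
\end{equation}

\begin{Lem}\label{lem:stokes}
If $a(k)=0$, the class \eqref{eq:massey} satisfies
$m(k)=I_{\alpha,\beta,P}(k)\,c(k)$.
\end{Lem}

\begin{proof}
Since $a(k)=0$, we can write $\alpha=d\theta$ on the whole of
$\de N_k=S^3_k\times S^2_k$. There $P-\theta\beta$ is closed and
$P\gamma-\alpha Q=(P-\theta\beta)\gamma-d(\theta Q)$. Now integrate, using
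Stokes' theorem and the K\"unneth formula.
\end{proof}

\emph{Part} (i). Take $\alpha=\beta=\pm f_{01}^*v$ and $P=0$. As $h_{01}$ is
the indicator function of $\{4\}$, Lemma~\ref{lem:stokes} and
\eqref{eq:square} give $m(3)=0$ and $m(4)=1$. Adding multiples of
$a_1\cup\iota$ and $a_4\cup\iota$ to $m$ does not change $m(3)+m(4)$. So the
real product does not contain $0$, and neither does the integral one.

\smallskip
\emph{Part} (ii). Modulo constant functions, $I_{\alpha,\beta,P}$ is a
symmetric bilinear function of the classes $a,b$, which we denote by $a*b$.
Indeed, changing $P$ adds an arbitrary constant, since $H^3(X)=\R\iota$.
Replacing $(\alpha,P,\theta)$ by $(\alpha+d\xi,P+\xi\beta,\theta+\xi)$ leaves
the integrand unchanged, and the integrand is linear in this triple. Finally,
if $d\theta'=\beta$ on $S^3_k$, then $\int\theta\beta=\int\theta'\alpha$ by
Stokes' theorem.

By \eqref{eq:square}, the square $e_{rs}*e_{rs}=e_{sr}*e_{sr}$ is represented
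by $h_{rs}$ away from $r$ and $s$. Polarization gives
\[
2\,e_{01}*e_{rs}=e_{0s}*e_{0s}+e_{1r}*e_{1r}-e_{0r}*e_{0r}-e_{1s}*e_{1s},
\]
with $e_{11}=0$. Hence, up to one additive constant in each line,
\begin{alignat*}{2}
2\,a_1*a_4&=h_{40}+h_{13}-h_{03}-h_{14}=1,\,-1,\,-1
 &\qquad&\text{at } k=2,5,6,\\
2\,a_1*a_2&=h_{02}-h_{01}-h_{12}=0&&\text{at } k=3,4,\\
2\,a_1*a_6&=h_{60}+h_{51}-h_{50}-h_{61}=0&&\text{at } k=3,4.
\end{alignat*}
For $(a,b,c)=(a_4,a_1,a_2+a_6)$ we can therefore choose $P$ and $Q$ so that
$I_{\alpha,\beta,P}$ takes the values $1,0,0$ at $2,5,6$, and
$I_{\gamma,\beta,Q}$ vanishes at $3,4$. As $c(2)=1$ and $c(0)=0$,
Lemma~\ref{lem:stokes} gives $m(2)=1$ and $m(0)=m(5)=m(6)=0$. As
$c(3)=c(4)=0$, the lemma also applies to $-m=[Q\alpha-\gamma P]$ and gives
$m(3)=m(4)=0$. The values of $m$ sum to zero, so $m=a_2\cup\iota$.

The real product thus consists of the classes
$(a_2+ta_4+t'(a_2+a_6))\cup\iota$ with $t,t'\in\R$. Such a class has the
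values $t$ and $t'$ at $4$ and $6$. It could vanish only for $t=t'=0$, so it
is never zero. It is integral only for $t,t'\in\Z$, so any element of the
integral product differs from $a_2\cup\iota$ by an element of the integral
indeterminacy. Hence that product also contains $a_2\cup\iota$.
\end{proof}

\section{Generalizations}

For $n\ge2$ the projection $\tF_n(L_{7,2})\to X$ onto the first two points
has a section. Given $(x,y)\in X$, let $\epsilon$ be the spherical distance
from $x$ to the nearest of the other thirteen points in the orbits of $x$ and
$y$. The open ball of radius $\epsilon/2$ about $x$ misses its own translates
and the orbit of $y$. So we may take
\[
(x,y)\longmapsto(x,\,y,\,e^{i\epsilon/3}x,\dots,e^{i\epsilon/n}x).
\]
By naturality the product of Theorem~\ref{thm:main}(i) remains nontrivial on
$\tF_n(L_{7,2})$. By Proposition~\ref{prop:trivial}, this space is not
homotopy equivalent to $\tF_n(L_{7,1})$. Since homotopy equivalences lift to
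universal coverings, we obtain the full conclusion of \cite{LS}.

\begin{Thm}\label{thm:all}
For every $n\ge2$ the spaces $F_n(L_{7,1})$ and $F_n(L_{7,2})$ have different
homotopy types. So do the unordered configuration spaces, and so do the
universal coverings.
\end{Thm}

The proof of Theorem~\ref{thm:main}(i) used the numbers 7 and 2 only to find
two triples $0,1,k$ and $0,1,l$ in $\Z_p$ such that multiplication by $q$
reverses the cyclic order of the first and preserves that of the second. Such
triples exist whenever $1<q<p-1$. Take $qk\equiv1$ and $ql\equiv-1$ modulo
$p$, so that the images are $0,q,1$ and $0,q,p-1$. Then
$\langle e_{01},e_{01},e_{lk}\rangle$ is nontrivial by the same argument.
Propositions~\ref{prop:split} and~\ref{prop:trivial} and the section above
work for every $p$. Hence Theorem~\ref{thm:all} holds for $L_{p,1}$ and
$L_{p,q}$ whenever $q\not\equiv\pm1\pmod p$, for instance for the homotopy
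equivalent pairs $L_{p,1}$, $L_{p,4}$ with $p\ge7$ odd.

\end{document}
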